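\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\smallskip\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rge}{rge}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Li}{L_{\infty\omega}}
\newcommand{\eqi}{\equiv_{\infty\omega}}

\begin{document}

\title{An Ulm Theorem for Arbitrary Abelian Groups\\ and the First $\omega$-Erd\H{o}s Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that if the partition cardinal $\kappa(\omega)$ exists, then all
abelian groups, and all modules over rings of smaller cardinality, are
classified up to isomorphism in a generic extension by invariants which are
sets of sequences of ordinals of length less than $\kappa(\omega)$. This comes
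from a parameter-free form of the Baur--Monk theorem for $\Li$, in which the
bound $\kappa(\omega)$ is optimal. As an application, for regular $\lambda$ the
torsion-free abelian groups are $\lambda$-Borel complete if and only if
$\lambda<\kappa(\omega)$.
\end{abstract}

\section{Introduction}

Barwise and Eklof \cite{BE} showed that Ulm's theorem extends to torsion
abelian groups of every cardinality once isomorphism is replaced by
$\Li$-equivalence. Two groups are $\Li$-equivalent just when they become
isomorphic in some generic extension; we then call them \textit{potentially
isomorphic}. The Ulm invariants are indexed by primes and ordinals, and they
all derive from the notion of height. Eklof and Shelah \cite{ES}, in taking up
Nadel's question \cite{nadel} whether there is a proper class of inequivalent
torsion-free groups, pointed out that no comparable notion is at hand in the
torsion-free case. Later results suggested that none could be found. Paolini
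and Shelah \cite{PS}, and by another method Laskowski and Ulrich \cite{LU},
proved that the countable torsion-free groups are Borel complete, so that they
are as hard to classify as countable graphs.

We shall see that the situation changes at the first $\omega$-Erd\H{o}s
cardinal $\kappa(\omega)$, which is known to be the exact bound on the size of
absolutely rigid systems (\cite{ES}, \cite{GS}). By the \textit{height} of a
tuple in a module we mean the collection of all infinitary positive primitive
(pp) formulas that it satisfies; section 2 has the definitions. In a countable
reduced $p$-group, elements of the same height are conjugate under an
automorphism, by Kaplansky's transitivity theorem \cite{kap}. Our first result
says that every module is transitive up to a bounded error.

\begin{theorem}
\label{main1} Suppose that $\kappa(\omega)$ exists and that $R$ is a ring of
cardinality $<\kappa(\omega)$. In any $R$-module, the tuples of a given height
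realize fewer than $\kappa(\omega)$ complete $\Li$-types.
\end{theorem}

This leads to the classification. Let $M^{+}$ be the expansion of the module
$M$ by a predicate for each infinitary pp formula. If $M$ is a $p$-group, the
subgroups $p^{\alpha}M$ are among these predicates, and the Ulm invariants can
be read off from $M^{+}$ with finitely many quantifiers.

\begin{theorem}
\label{main2} Suppose that $\kappa=\kappa(\omega)$ exists and $|R|<\kappa$.
There is a class of parameter-free formulas, the \emph{short} formulas, such
that:

(i) each short formula expresses an $L_{\kappa\omega}$ property of $M^{+}$, and
is given by an explicit code which is a sequence of fewer than $\kappa$
ordinals;

(ii) every formula of $\Li$ of quantifier rank $\leq\alpha$ is equivalent, in
all $R$-modules, to an infinite Boolean combination of short formulas of rank
$\leq\alpha$.

In particular, $R$-modules $M$ and $N$ are potentially isomorphic if and only
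if they satisfy the same short sentences, if and only if $M^{+}$ and $N^{+}$
satisfy the same sentences of $L_{\kappa\omega}$.
\end{theorem}

Thus the short sentences true in a module form a complete system of invariants,
indexed by short sequences of ordinals where Ulm's are indexed by single
ordinals. For modules of cardinality $<\kappa(\omega)$ the last assertion is
not new, since they have Scott sentences in $L_{\kappa\omega}$. What the
theorem says is that, however large a module is, nothing more complicated
appears in it except for larger ordinals.

Part (ii) is an infinitary form of the Baur--Monk theorem \cite{baur}. The
known form, due to Shelah \cite{Sh977} and Banerjee \cite{ban}, applies to one
module at a time and to all the logics $L_{\infty\theta}$. For formulas of rank
$\alpha$ it uses up to $\beth_{\alpha}(|R|+\theta)$ parameters from the module,
so it does not provide invariants, and it gives no information once that number
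reaches the size of the module. An example in \cite{ban} shows that without
parameters some quantifiers must remain. The next result shows that we have
kept no more than necessary. If $\kappa(\omega)$ does not exist, every cardinal
is considered to be less than it.

\begin{theorem}
\label{main3} Let $\mu<\kappa(\omega)$ be an infinite cardinal.

(a) Some torsion-free abelian group has $\mu$ elements with the same height and
pairwise different $\Li$-types.

(b) There are torsion-free abelian groups $A$ and $B$, not potentially
isomorphic, such that $A^{+}$ and $B^{+}$ satisfy the same sentences of
$L_{\mu\omega}$.
\end{theorem}

Part (b) is close to a theorem of Shelah and Ulrich \cite{SU}, that
torsion-free groups fail the ``$\alpha$-ary Schr\"oder--Bernstein property''
for every $\alpha<\kappa(\omega)$. They asked what happens at $\kappa(\omega)$.
Their property concerns countable groups in a generic extension, and they noted
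that it would contradict Borel completeness; so by \cite{PS} it fails.
Theorem \ref{main2} shows that its analog for the groups of the ground model
is nevertheless true.

Laskowski and Shelah \cite{LS} extended Borel completeness to structures of
cardinality $\lambda$, with potential isomorphism in place of isomorphism.
Graphs, linear orders, groups and fields are $\lambda$-Borel complete for every
$\lambda$; for examples of Borel complete theories which are not, see
\cite{LU2}. For abelian groups we find the exact point at which completeness is
lost.

\begin{theorem}
\label{main4} For a regular cardinal $\lambda$, the torsion-free abelian groups
are $\lambda$-Borel complete if and only if $\lambda<\kappa(\omega)$. If
$\lambda\geq\kappa(\omega)$ is regular and $|R|<\kappa(\omega)$, then not even
the class of all $R$-modules is $\lambda$-Borel complete.
\end{theorem}

Completeness below $\kappa(\omega)$ is proved for singular $\lambda$ as well;
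we do not settle the case of singular $\lambda>\kappa(\omega)$. The main new
argument is in section 3, where we build back-and-forth systems from
\textit{differences} of elementary embeddings.

\section{Infinitary logic and heights}

Modules are left modules over a fixed ring $R$, and the atomic formulas are the
homogeneous linear equations. All formulas have finitely many free variables,
and \textit{rank} means quantifier rank. For $a\in M^{n}$ and $b\in N^{n}$ we
write $a\equiv_{\alpha}b$ if $a$ in $M$ and $b$ in $N$ satisfy the same
formulas of $\Li$ of rank $\leq\alpha$, and $a\eqi b$ if this holds for all
$\alpha$. For $n=0$ we write $M\equiv_{\alpha}N$ and $M\eqi N$. We use the
following standard facts (see \cite{bar}). Satisfaction and the relation $\eqi$
are unchanged in generic extensions. If $M$ and $N$ are countable, then
$a\eqi b$ if and only if an isomorphism takes $a$ to $b$. For every $M$ there
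is a least ordinal $\rho(M)$ such that $M\equiv_{\rho(M)}N$ implies $M\eqi N$.

The \textit{pp formulas} are those obtained from equations by arbitrary
conjunctions and existential quantification. For example, $p^{\alpha}A$ is
defined in every abelian group $A$ by a pp formula. A pp formula defines a
subgroup of $M^{n}$. It is preserved by homomorphisms, including those in
generic extensions, and it holds of a tuple in a direct product if and only if
it holds in each coordinate. We say that $\varphi$ \textit{implies} $\psi$ if
it does so in every $R$-module.

By recursion on $\alpha$, let $\Lambda_{\alpha}^{n}$ be the set of formulas
\begin{equation}
\bigwedge\Theta\ \wedge\ \bigwedge_{\psi\in\Psi}\exists x_{n}\psi,
\label{normal}
\end{equation}
where $\Theta$ is a set of equations in $x_{0},\dots,x_{n-1}$ and $\Psi$ is a
subset of
$\Lambda_{<\alpha}^{n+1}=\bigcup_{\beta<\alpha}\Lambda_{\beta}^{n+1}$. By
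induction on formulas, every pp formula of rank $\leq\alpha$ in
$x_{0},\dots,x_{n-1}$ is equivalent to a member of $\Lambda_{\alpha}^{n}$.

The $\alpha$\textit{-height} $h_{\alpha}(a)$ of $a\in M^{n}$ is the conjunction
of the members of $\Lambda_{\alpha}^{n}$ satisfied by $a$. For $b\in N^{n}$ we
write $a\leq_{\alpha}b$ if $b$ satisfies $h_{\alpha}(a)$, and
$a\sim_{\alpha}b$ if $a\leq_{\alpha}b\leq_{\alpha}a$. Then $\leq_{\alpha}$ is a
quasi-order, it implies $\leq_{\beta}$ for $\beta\leq\alpha$, and
$\{b\in M^{n}:a\leq_{\alpha}b\}$ is a subgroup. Tuples have the \textit{same
height} if they are related by $\sim_{\alpha}$ for all $\alpha$.

\begin{lemma}
\label{bf} Let $a\in M^{n}$ and $b\in N^{n}$.

(i) $a\leq_{\alpha}b$ if and only if $b$ satisfies every equation satisfied by
$a$, and for all $\beta<\alpha$ and $c\in M$ there is $d\in N$ with
$(a,c)\leq_{\beta}(b,d)$.

(ii) $a\equiv_{\alpha}b$ if and only if $a$ and $b$ satisfy the same equations,
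and for all $\beta<\alpha$ and $c\in M$ (resp.\ $d\in N$) there is $d\in N$
(resp.\ $c\in M$) with $(a,c)\equiv_{\beta}(b,d)$.
\end{lemma}

Part (ii) is Karp's theorem \cite{bar}. In (i), necessity follows by
considering $\exists x_{n}h_{\beta}(a,c)$, and sufficiency from the normal form
(\ref{normal}).

The cardinal $\kappa(\omega)$ is the least $\kappa$ with
$\kappa\rightarrow(\omega)_{2}^{<\omega}$. It is strongly inaccessible and
satisfies $\kappa(\omega)\rightarrow(\omega)_{\mu}^{<\omega}$ for all
$\mu<\kappa(\omega)$ (see \cite[\S 7]{kan}). Hence if a first-order structure
has a language of cardinality $<\kappa(\omega)$ and its universe contains
$\kappa(\omega)$, then it has a sequence of indiscernibles
$\nu_{0}<\nu_{1}<\cdots$ in $\kappa(\omega)$.

In the next two sections $\kappa=\kappa(\omega)$ and $|R|<\kappa$. The proofs
use only that $\kappa>|R|$ is regular and that indiscernibles exist for
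languages of cardinality $|R|+\aleph_{0}$. So Theorems \ref{main1} and
\ref{main2} extend to larger rings, with any such $\kappa$ in place of
$\kappa(\omega)$.

\section{A bound on the number of types of a given height}

This section is devoted to the following lemma. Theorem \ref{main1} follows
from it by taking $\alpha$ so large that $\equiv_{\alpha}$ and $\eqi$ agree on
$M^{n}$.

\begin{lemma}
\label{key} Let $M$ be an $R$-module, $\alpha$ an ordinal, and
$\langle c_{\nu}:\nu<\kappa\rangle$ a sequence of tuples from $M$, all of the
same length. There are $\mu<\nu<\kappa$ such that

(I) $c_{\mu}\leq_{\alpha}c_{\nu}$;

(II) if also $c_{\nu}\leq_{\alpha}c_{\mu}$, then
$c_{\mu}\equiv_{\alpha}c_{\nu}$.
\end{lemma}

Clause (I) is a version of the quasi-ordering theorems in \cite{Sh110} and
\cite{ES}; the use of indiscernibles for it is attributed in \cite{ES} to
Schimmerling. Clause (II) is new and depends on linearity.

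Form a structure whose universe is the disjoint union of $M$, $\alpha+1$ and
$\kappa$. Give it predicates for these three sets, the module operations of
$M$, the ordering of $\alpha+1$, a constant for $\alpha$, and the coordinates
of the function $\nu\mapsto c_{\nu}$. For each $n$ add the relations
$u\leq_{\beta}v$ and $u\equiv_{\beta}v$, as relations between
$\beta\leq\alpha$ and $u,v\in M^{n}$. Finally add Skolem functions. Let
$\nu_{0}<\nu_{1}<\cdots$ be indiscernibles in $\kappa$, let $H$ be their Skolem
hull, and put
\[
K=H\cap M,\qquad O=H\cap(\alpha+1).
\]
Then $K$ is a submodule of $M$ and $\alpha\in O$. The relations $\leq_{\beta}$
and $\equiv_{\beta}$ are always computed in $M$. However, since $H$ is an
elementary substructure, for tuples from $K$ and an ordinal in $O$ the
quantifiers in Lemma \ref{bf} may be restricted to $K$ and $O$.

Let $I$ be the monoid of strictly increasing maps $\omega\rightarrow\omega$,
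and let $I_{k}=\{\sigma\in I:\sigma(0)\geq k\}$. Each $\sigma\in I$ acts on $H$
as the elementary embedding which sends $\nu_{i}$ to $\nu_{\sigma(i)}$. In
particular it acts $R$-linearly on each $K^{n}$. If a tuple $u$ lies in the
hull of $\{\nu_{i}:i\in J\}$, we say that it is \textit{supported} by $J$; then
$\sigma u$ depends only on $\sigma\upharpoonright J$ and is supported by
$\sigma(J)$.

\begin{center}
\textbf{Proof of (I)}
\end{center}

\begin{quote}
(A) For $\beta\in O$, $\sigma\in I$ and $u,v\in K^{n}$, we have
$u\leq_{\beta}\sigma u$; and $u\leq_{\beta}v$ implies
$\sigma u\leq_{\beta}\sigma v$.
\end{quote}

The first assertion follows from Lemma \ref{bf}(i) by induction on
$\beta\in O$, for all $n$ at once: answer $c\in K$ by $\sigma c$. For the
second, elementarity gives $\sigma u\leq_{\sigma\beta}\sigma v$, and
$\sigma\beta\geq\beta$ because $\sigma$ is strictly increasing on the
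well-ordered set $O$.

Applying (A) to the shift $i\mapsto i+1$, we get
$c_{\nu_{1}}\leq_{\alpha}c_{\nu_{2}}$. So (I) holds for the pair
$\nu_{1}<\nu_{2}$.

\begin{center}
\textbf{Proof of (II)}
\end{center}

For $\beta\in O$, call a subgroup $X$ of $K^{n}$ $\beta$\textit{-closed} if
$u\in X$, $v\in K^{n}$ and $u\leq_{\beta}v$ imply $v\in X$. Let $[S]_{\beta}$
be the least $\beta$-closed subgroup containing the set $S$. It is the union of
the groups $[S_{0}]_{\beta}$ for finite $S_{0}\subseteq S$. For a single tuple,
$[u]_{\beta}=\{v\in K^{n}:u\leq_{\beta}v\}$. Let
$\pi:K^{n+1}\rightarrow K^{n}$ delete the last coordinate.

\begin{quote}
(B) Let $\beta\in O$ and $\sigma\in I$. Every $\beta$-closed subgroup is mapped
into itself by $\sigma$, and $\sigma[S]_{\beta}\subseteq[\sigma S]_{\beta}$. If
$X\subseteq K^{n+1}$ is $\beta$-closed and $\beta<\gamma\in O$, then $\pi X$ is
$\gamma$-closed.
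\end{quote}

The first two statements follow from the two parts of (A); for the second, note
that $\sigma^{-1}[\sigma S]_{\beta}$ is $\beta$-closed and contains $S$. The
last follows from Lemma \ref{bf}(i) and elementarity.

The next claim allows us to turn an element into a generator by adding
differences. It plays the part that the lemmas of Nakayama and Gasch\"utz
\cite{gas} play for finite modules.

\begin{quote}
(C) Let $X$ be a $\beta$-closed subgroup and let
$z,l_{0},\dots,l_{m-1}\in X$. For $k\geq1$ let $\Delta_{k}$ be the subgroup
generated by the elements $\sigma l_{i}-\tau l_{i}$ with $i<m$ and
$\sigma,\tau\in I_{k}$. If $X=[z,\Delta_{1}]_{\beta}$, then
$X=[z+e]_{\beta}$ for some $e\in\Delta_{1}$.
\end{quote}

We may assume $m\geq1$, and we omit the subscript $\beta$. First we show by
induction that
\begin{equation}
X=[z,\Delta_{k}]\quad\text{for all }k\geq1.
\label{far}
\end{equation}
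Assume this for $k$ and let $\sigma\in I_{1}$. Since $\sigma(j)\geq j+1$ for
all $j$, we have $\sigma\Delta_{k}\subseteq\Delta_{k+1}$. So by (B),
\[
\sigma X\subseteq[\sigma z,\sigma\Delta_{k}]\subseteq[z,\Delta_{k+1}].
\]
As the $l_{i}$ lie in $X$ and $\sigma\in I_{1}$ was arbitrary,
$\Delta_{1}\subseteq[z,\Delta_{k+1}]$. Hence $X=[z,\Delta_{k+1}]$.

Now choose $r\geq1$ such that $z$ and all the $l_{i}$ are supported by
$\{0,\dots,r-1\}$. Let $J_{t}=\{tr,\dots,(t+1)r-1\}$ and let $s\in I$ be the
map $j\mapsto j+r$, so that $s^{t}l_{i}$ is supported by $J_{t}$. Put
\[
e_{i}=s^{2i+1}l_{i}-s^{2i+2}l_{i},\qquad e=\sum_{i<m}e_{i}\in\Delta_{1},
\qquad w=z+e.
\]
Let $d_{t}\in I$ fix each $j<tr$ and send each $j\geq tr$ to $j+r$. The maps
$d_{2i+2}$ and $d_{2i+1}$ agree outside $J_{2i+1}$. On $J_{2i+1}$ the first is
the identity and the second agrees with $s$. Every term of $w$ other than
$s^{2i+1}l_{i}$ is supported by a block other than $J_{2i+1}$. Therefore
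\[
d_{2i+2}w-d_{2i+1}w=s^{2i+1}l_{i}-s^{2i+2}l_{i}=e_{i}.
\]
By (B), every $e_{i}$ belongs to $[w]$, and so $z\in[w]$.

Given $i<m$ and $\sigma,\tau\in I_{2mr}$, there are
$\sigma',\tau'\in I$ which map $J_{2i+1}$ onto $\sigma(J_{0})$ and
$\tau(J_{0})$ respectively, and which agree on $J_{2i+2}$. Then
\[
\sigma l_{i}-\tau l_{i}=\sigma'e_{i}-\tau'e_{i}\in[w].
\]
So $[w]$ contains $z$ and $\Delta_{2mr}$. Since $w\in X$, (\ref{far}) gives
$[w]=X$. This proves (C).

For $\beta\in O$ and $a,b\in K^{n}$, define $a\approx_{\beta}b$ to mean that
$a\sim_{\beta}b$ and
\[
b-a\in\bigl[\sigma x-\tau x:\ x\in[a]_{\beta},\ \sigma,\tau\in I_{1}\bigr]_{\beta}.
\]
This relation is symmetric, because $a\sim_{\beta}b$ implies
$[a]_{\beta}=[b]_{\beta}$.

\begin{quote}
(D) If $\beta<\gamma$ are in $O$, $a\approx_{\gamma}b$ and $c\in K$, then there
is $d\in K$ with $(a,c)\approx_{\beta}(b,d)$.
\end{quote}

Let $u=(a,c)$ and $X=[u]_{\beta}$. Choose $x_{i}\in[a]_{\gamma}$ and
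$\sigma_{i},\tau_{i}\in I_{1}$ ($i<m$) such that
\[
b-a\in[\sigma_{i}x_{i}-\tau_{i}x_{i}:i<m]_{\gamma}.
\]
The group $\pi X$ is $\gamma$-closed and contains $a$, so there are
$y_{i}\in X$ with $\pi y_{i}=x_{i}$. Let
\[
D=[\sigma_{i}y_{i}-\tau_{i}y_{i}:i<m]_{\beta}\subseteq X.
\]
Then $\pi D$ is $\gamma$-closed and contains each
$\sigma_{i}x_{i}-\tau_{i}x_{i}$, so it contains $b-a$. Choose $z\in u+D$ with
$\pi z=b$.

Next, $\pi[z]_{\beta}$ is $\gamma$-closed and contains $b$, and
$b\leq_{\gamma}a\leq_{\gamma}x_{i}$. So there are $z_{i}\in[z]_{\beta}$ with
$\pi z_{i}=x_{i}$. Put $l_{i}=y_{i}-z_{i}\in X\cap\ker\pi$, and define
$\Delta_{1}$ from these elements as in (C). Then
\[
\sigma_{i}y_{i}-\tau_{i}y_{i}
=(\sigma_{i}z_{i}-\tau_{i}z_{i})+(\sigma_{i}l_{i}-\tau_{i}l_{i})
\in[z,\Delta_{1}]_{\beta}.
\]
Thus $[z,\Delta_{1}]_{\beta}$ contains $D$, hence $u$, and so it equals $X$. By
(C) there is $e\in\Delta_{1}$ with $[z+e]_{\beta}=X$, that is,
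$z+e\sim_{\beta}u$. Since $\Delta_{1}\subseteq\ker\pi$, we have $z+e=(b,d)$ for
some $d\in K$. Finally $z+e-u\in D+\Delta_{1}$, so $u\approx_{\beta}z+e$. This
proves (D).

Tuples related by $\approx_{\gamma}$ satisfy the same equations. By (D),
symmetry and Lemma \ref{bf}(ii), induction on $\gamma\in O$ shows that
$a\approx_{\gamma}b$ implies $a\equiv_{\gamma}b$.

Now suppose that $c_{\nu_{2}}\leq_{\alpha}c_{\nu_{1}}$. By indiscernibility
$c_{\nu_{1}}\leq_{\alpha}c_{\nu_{0}}$, so
$c_{\nu_{0}}\in[c_{\nu_{1}}]_{\alpha}$. If $\sigma$ and $\tau$ are the shifts
by $2$ and by $1$, then
\[
c_{\nu_{2}}-c_{\nu_{1}}=\sigma c_{\nu_{0}}-\tau c_{\nu_{0}}.
\]
Hence $c_{\nu_{1}}\approx_{\alpha}c_{\nu_{2}}$, and so
$c_{\nu_{1}}\equiv_{\alpha}c_{\nu_{2}}$. Lemma \ref{key} and Theorem
\ref{main1} are proved.

\section{Classification theorem}

We turn to Theorem \ref{main2}. Clause (I) of Lemma \ref{key} will give short
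names for the pp formulas, and clause (II) will control the quantifiers.

\begin{lemma}
\label{basis} Every set $\Phi$ of pp formulas in $x_{0},\dots,x_{n-1}$ has a
subset $\Phi_{0}$ of cardinality $<\kappa$ such that each member of $\Phi$
implies some member of $\Phi_{0}$.
\end{lemma}

\begin{proof}
Otherwise we can choose $\varphi_{\nu}\in\Phi$ ($\nu<\kappa$) so that
$\varphi_{\nu}$ implies no $\varphi_{\mu}$ with $\mu<\nu$. Taking a product of
counterexamples, we get a module $M_{\nu}$ and a tuple $c_{\nu}$ in it which
satisfies $\varphi_{\nu}$ and no earlier $\varphi_{\mu}$. This remains true of
$c_{\nu}$ when $M_{\nu}$ is regarded as a factor of
$\prod_{\nu<\kappa}M_{\nu}$. If $\alpha$ bounds the ranks of the
$\varphi_{\nu}$, then $c_{\mu}\leq_{\alpha}c_{\nu}$ fails for all $\mu<\nu$,
contrary to Lemma \ref{key}.
\end{proof}

We can therefore describe a pp formula by a small set of things that it does
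\textit{not} assert. (Ulrich \cite{U} uses $\kappa(\omega)$ to a similar end in
counting colored trees up to bi-embeddability.) By recursion on $\alpha$, a
\textit{code} of arity $n$ and rank $\alpha$ is a quadruple
$t=(n,\alpha,\Theta,\Gamma)$, where $\Theta$ is a set of equations in
$x_{0},\dots,x_{n-1}$ and $\Gamma$ is a set of fewer than $\kappa$ codes of
arity $n+1$ and rank $<\alpha$. It names the formula
$\varphi_{t}\in\Lambda_{\alpha}^{n}$ given by
\[
\bigwedge\Theta\ \wedge\ \bigwedge\bigl\{\exists x_{n}\psi:\
\psi\in\Lambda_{<\alpha}^{n+1}\text{ and $\psi$ implies no $\varphi_{s}$ with
$s\in\Gamma$}\bigr\}.
\]

\begin{lemma}
\label{codes} Every $\varphi\in\Lambda_{\alpha}^{n}$ is equivalent to
$\varphi_{t}$ for some code $t$ of arity $n$ and rank $\alpha$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. Write $\varphi$ in the form (\ref{normal}), and
let $\Phi$ be the set of $\psi\in\Lambda_{<\alpha}^{n+1}$ such that $\varphi$
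does not imply $\exists x_{n}\psi$. Take $\Phi_{0}$ as in Lemma \ref{basis}. A
member of $\Lambda_{<\alpha}^{n+1}$ lies in $\Phi$ if and only if it implies a
member of $\Phi_{0}$. By induction, choose a code of rank $<\alpha$ for each
member of $\Phi_{0}$. Let $\Gamma$ be the set of these codes and
$t=(n,\alpha,\Theta,\Gamma)$. Then $\varphi_{t}$ is the conjunction of $\Theta$
and the formulas $\exists x_{n}\psi$ with
$\psi\in\Lambda_{<\alpha}^{n+1}\setminus\Phi$. Each conjunct follows from
$\varphi$, and every conjunct of $\varphi$ is among them.
\end{proof}

A \textit{short formula} is a formula of $L_{\kappa\omega}$, in the variables
$x_{0},x_{1},\dots$, whose atomic formulas are built from predicates $P_{t}$,
one for each code $t$. We interpret $P_{t}$ as $\varphi_{t}$, and in computing
the rank of a short formula we give $P_{t}$ the rank of $t$. Thus a short
formula of rank $\leq\alpha$ abbreviates a formula of $\Li$ of rank
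$\leq\alpha$.

When the codes in it are unfolded, a short formula becomes a well-founded tree
in which each node has fewer than $\kappa$ immediate successors. Since $\kappa$
is regular and uncountable, the tree has fewer than $\kappa$ nodes. Its labels
are logical symbols, ordinals and sets of equations. So, once an enumeration of
$R$ is fixed, the formula can be written out as a sequence of fewer than
$\kappa$ ordinals. If its rank is $\leq\alpha$, these ordinals can be taken
below $\max(\kappa,\alpha+1)$. This gives part (i) of Theorem \ref{main2}.

\begin{lemma}
\label{sep} If $a\in M^{n}$, $b\in N^{n}$ and $a\not\equiv_{\alpha}b$, then
some short formula of rank $\leq\alpha$ is true of $a$ and false of $b$.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. An equation has a code of rank $0$, so we may
assume that $a$ and $b$ satisfy the same equations. Short formulas are closed
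under negation. So by Lemma \ref{bf}(ii) and symmetry, we may assume that there
are $\beta<\alpha$ and $c\in M$ such that $u=(a,c)$ satisfies
$u\not\equiv_{\beta}(b,d)$ for all $d\in N$.

Let $\Phi$ be the set of members of $\Lambda_{\beta}^{n+1}$ which are false of
$u$, and take $\Phi_{0}$ as in Lemma \ref{basis}. By Lemma \ref{codes},
\[
h_{\beta}(u)\wedge\bigwedge_{\psi\in\Phi_{0}}\lnot\psi
\]
is equivalent to a short formula $\chi$ of rank $\leq\beta$. A tuple $v$, in
any module, satisfies $\chi$ if and only if $v\sim_{\beta}u$.

Consider the tuples $(b,d)$, $d\in N$, which satisfy $\chi$. Any two are
related by $\sim_{\beta}$, so by Lemma \ref{key} they fall into fewer than
$\kappa$ classes under $\equiv_{\beta}$. For each such class $C$, the induction
hypothesis gives a short formula $\theta_{C}$ of rank $\leq\beta$ which is true
of $u$ and false of one member of $C$, hence of all members. Then
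\[
\exists x_{n}\Bigl(\chi\wedge\bigwedge_{C}\theta_{C}\Bigr)
\]
is short, has rank $\leq\beta+1\leq\alpha$, is true of $a$, and is false of
$b$.
\end{proof}

The short formulas of rank $\leq\alpha$ in $x_{0},\dots,x_{n-1}$ form a set.
Call the conjunction of those which are true of a tuple its \textit{short
$\alpha$-type}. By Lemma \ref{sep}, a formula of rank $\leq\alpha$ is
equivalent to the disjunction of the short $\alpha$-types of the tuples which
satisfy it. This is part (ii). It follows that modules which satisfy the same
short sentences are $\Li$-equivalent. The remaining implications in the last
assertion are immediate, since short sentences are $L_{\kappa\omega}$ sentences
about $M^{+}$, and these in turn translate into $\Li$ sentences about $M$.
Theorem \ref{main2} is proved.

To obtain a set as the invariant, let $U(M)$ consist of $\rho(M)$ together with
the short sentences of rank $\leq\rho(M)$ which are true in $M$. Then
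\[
M\eqi N\quad\text{if and only if}\quad U(M)=U(N).
\]

Nothing of this kind holds for structures in general. By Theorem \ref{main2},
$R$-modules have at most $2^{\kappa}$ theories of rank $\kappa+\omega$. Binary
relations have at least $\beth_{\omega}(\kappa)$, as one sees from the
membership relations on the transitive closures of the sets $\{x\}$, for
$x\in V_{\kappa+\omega}$.

We also get a bound on Scott ranks. Define the \textit{length} of $M$ to be the
least $\ell$ such that $\leq_{\ell}$ and $\leq_{\ell+1}$ agree on all tuples
from $M$.

\begin{corollary}
If $M$ has length $\ell$, then $\equiv_{\ell+\kappa}$ and $\eqi$ agree on
tuples from $M$.
\end{corollary}

\begin{proof}
By Lemma \ref{bf}(i) and induction, $\leq_{\ell}$ implies $\leq_{\alpha}$ in
$M$ for all $\alpha$. So each pp formula is equivalent in $M$ to a disjunction
of $\ell$-heights, which has rank $\leq\ell$. Hence each short formula is
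equivalent in $M$ to a formula of rank $<\ell+\kappa$. Now apply Lemma
\ref{sep}.
\end{proof}

\section{Existence theorem}

Fix an infinite cardinal $\lambda<\kappa(\omega)$. We shall attach a
torsion-free group $A_{E}$ of cardinality $\lambda$ to each binary relation $E$
on $\lambda$, and use these groups for Theorem \ref{main3} and for one half of
Theorem \ref{main4}. The construction combines the method of Laskowski and
Ulrich \cite{LU}, carried out with $\lambda$ distinguished subspaces, with the
following result of G\"obel and Shelah \cite[Theorem 3.1]{GS}. (Their paper
closes a gap in the constructions of \cite{ES}, which we do not use.)

\begin{theorem}
\label{gs} If $\lambda<\kappa(\omega)$ is infinite, there is a $\Q$-vector
space $F$ of dimension $\lambda$ with subspaces $F_{n}$ ($n\in\omega$) such
that, in every generic extension, the only linear maps $F\rightarrow F$ which
take each $F_{n}$ into itself are the scalars.
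\end{theorem}

For a set $Y$, let $W(Y)$ be the $\Q$-vector space with basis $Y\times Y$. A
\textit{monomial} is a non-zero multiple of a basis vector. An injection of
sets induces a linear injection of these spaces, which we denote by the same
letter. Given subspaces $U_{i}$ of $W(X)$, a \textit{partial isomorphism} of
$X$ is an injection $p:Y\rightarrow X$, where $Y\subseteq X$, which takes
$U_{i}\cap W(Y)$ onto $U_{i}\cap W(pY)$ for every $i$.

\begin{lemma}
\label{frame} There are a set $X$ of cardinality $\lambda$, a surjection
$\pi:X\rightarrow\lambda$, and a family of $\lambda$ subspaces $U_{i}$ of
$W(X)$ such that:

(a) a non-zero vector belongs to $\bigcup_{i}U_{i}$ if and only if it is not a
monomial;

(b) if $p$ is a finite partial isomorphism, $x\in X\setminus\dom(p)$ and
$\xi<\lambda$, then $p\cup\{(x,x')\}$ is a partial isomorphism for some $x'$
with $\pi(x')=\xi$.
\end{lemma}

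\begin{proof}
Let $i$ range over $\omega\times\lambda$. We construct an increasing chain of
sets $X_{k}$ of cardinality $\leq\lambda$, with subspaces $U_{i}^{k}$ of
$W(X_{k})$ satisfying (a). We require that $U_{i}^{k}=0$ for
$i\notin k\times\lambda$ and that $U_{i}^{k+1}\cap W(X_{k})=U_{i}^{k}$. Start
with a single point, on which $\pi$ is $0$.

Given $X_{k}$, consider all triples $t=(p,x,\xi)$ as in (b) for $X_{k}$. Form
$X_{k+1}$ by adding a new point $x_{t}$ for each $t$, with $\pi(x_{t})=\xi$.
Let $p_{t}=p\cup\{(x,x_{t})\}$ and $Y_{t}=\rge(p_{t})$, and put
\[
U_{i,t}=p_{t}\bigl(U_{i}^{k}\cap W(\dom p_{t})\bigr),\qquad
U_{i}'=U_{i}^{k}+\sum_{t}U_{i,t}.
\]
Since $p$ is a partial isomorphism,
$U_{i,t}\cap W(X_{k})=U_{i}^{k}\cap W(Y_{t})$. In a sum $u+\sum_{t}u_{t}$ with
$u\in U_{i}^{k}$ and $u_{t}\in U_{i,t}$, basis vectors involving $x_{t}$ can
occur only in $u_{t}$. So if none of them occurs in the sum, then
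$u_{t}\in U_{i}^{k}$. It follows that
\begin{equation}
U_{i}'\cap W(X_{k})=U_{i}^{k},\qquad U_{i}'\cap W(Y_{t})=U_{i,t}.
\label{amalg}
\end{equation}
Any basis vector occurring in an element of $U_{i}'$ lies in $W(X_{k})$ or in
some $W(Y_{t})$. Hence, by (\ref{amalg}), $U_{i}'$ contains no monomial.

To each non-monomial $v\in W(X_{k+1})$ outside $\bigcup_{i}U_{i}'$, assign its
own index $i\in\{k\}\times\lambda$ and set $U_{i}^{k+1}=\Q v$. For all other
indices set $U_{i}^{k+1}=U_{i}'$. No such $v$ lies in $W(X_{k})$ or in any
$W(Y_{t})$, because the non-monomials of those spaces are already in
$\bigcup_{i}U_{i}'$. So (\ref{amalg}) holds with $U_{i}^{k+1}$ in place of
$U_{i}'$. Thus our requirements are met and each $p_{t}$ is a partial
isomorphism of $X_{k+1}$.

The unions over $k$ satisfy (a) and (b). Applying (b) to the empty map shows
that $\pi$ is onto.
\end{proof}

Write $W=W(X)$. For a binary relation $E$ on $\lambda$, consider the subspaces
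of $W$ spanned by the following five sets:
\begin{gather*}
\{(x,x):x\in X\},\quad\{(x,y)-(x,x):x,y\in X\},\quad\{(x,y)-(y,y):x,y\in X\},\\
\{(x,y):\pi x=\pi y\},\qquad\{(x,y):(\pi x,\pi y)\in E\}.
\end{gather*}
List them, together with all the $U_{i}$, as $T_{j}^{E}$ ($j<\lambda$), in an
order which does not depend on $E$. Take $F$ and the $F_{n}$ from Theorem
\ref{gs}, with a basis $\{e_{j}:j<\lambda\}$ of $F$. Define subspaces of
$W\otimes F$ by
\[
S_{0}^{E}=\bigoplus_{j<\lambda}T_{j}^{E}\otimes e_{j},\qquad
S_{n+1}^{E}=W\otimes F_{n}.
\]

We code these subspaces by divisibility, after replacing them by direct
summands as in \cite{SU}. Let $B_{0}$ be the free abelian group on the vectors
$(x,y)\otimes e_{j}$. Let $\Omega$ be the vector space obtained from
$W\otimes F$ by adding new basis vectors $b_{n,v}$ for $n\in\omega$ and
$v\in B_{0}$. Put $B_{0}^{E}=B_{0}$ and
\[
B_{2n+1}^{E}=\langle b_{n,v}:v\in B_{0}\cap S_{n}^{E}\rangle,\qquad
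B_{2n+2}^{E}=\langle b_{n,v}-v:v\in B_{0}\cap S_{n}^{E}\rangle.
\]
The group $B^{E}=\sum_{k}B_{k}^{E}$ is free, and each $B_{k}^{E}$ is a direct
summand of it. With distinct primes $q_{k}$ ($k\in\omega$), define
\[
A_{E}=\sum_{k\in\omega}\Z[1/q_{k}]\,B_{k}^{E}\subseteq\Omega.
\]

For $Y\subseteq X$, let $\Omega(Y)$ be spanned by $W(Y)\otimes F$ and the
$b_{n,v}$ with $v\in B_{0}\cap(W(Y)\otimes F)$. Each element of $\Omega$ lies
in $\Omega(Y)$ for some finite $Y$. An injection $p:Y\rightarrow X$ induces a
linear bijection $\hat{p}:\Omega(Y)\rightarrow\Omega(pY)$, which is $p\otimes1$
on $W(Y)\otimes F$ and sends $b_{n,v}$ to $b_{n,\hat{p}v}$.

We claim that the following hold in any generic extension in which $\lambda$ is
countable.

\begin{quote}
(1) Suppose that $h:\lambda\rightarrow\lambda$ maps $E$ into $E'$, and that $p$
is a finite partial isomorphism with $\pi p=h\pi$ on $\dom(p)$. Then there is a
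homomorphism $A_{E}\rightarrow A_{E'}$ which agrees with $\hat{p}$ on
$A_{E}\cap\Omega(\dom p)$. If $h$ is an isomorphism of $(\lambda,E)$ onto
$(\lambda,E')$, this homomorphism can be taken to be an isomorphism.

(2) Every isomorphism $f:A_{E}\rightarrow A_{E'}$ induces an isomorphism $h$ of
$(\lambda,E)$ onto $(\lambda,E')$. If $f$ takes $(x,x)\otimes e_{0}$ to
$(x',x')\otimes e_{0}$, then $h(\pi x)=\pi x'$.
\end{quote}

For (1), enumerate $X$ and use Lemma \ref{frame}(b) repeatedly to extend $p$ to
a partial isomorphism $g$ with domain $X$ such that $\pi g=h\pi$. Then $g$ maps
$T_{j}^{E}$ into $T_{j}^{E'}$ for each $j$. So $\hat{g}$ maps $S_{n}^{E}$ into
$S_{n}^{E'}$, $B_{k}^{E}$ into $B_{k}^{E'}$, and $A_{E}$ into $A_{E'}$. If $h$
is an isomorphism, extend the inverse maps at alternate steps, so that $g$ is
onto; then the same argument applies to $g^{-1}$.

For (2), write $B^{E}=B_{k}^{E}\oplus C$ with $C$ free. Then
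$A_{E}\subseteq\Q B_{k}^{E}\oplus\Z_{(q_{k})}C$. So the elements of $A_{E}$
divisible by all powers of $q_{k}$ span exactly $\Q B_{k}^{E}$. Therefore the
$\Q$-linear extension of $f$ takes $\Q B_{k}^{E}$ onto $\Q B_{k}^{E'}$ for each
$k$. It restricts to an automorphism of $W\otimes F=\Q B_{0}$, and it takes
\[
S_{n}^{E}=\Q B_{0}\cap(\Q B_{2n+1}^{E}+\Q B_{2n+2}^{E})
\]
onto $S_{n}^{E'}$.

For $w\in W$ and a linear functional $\zeta$ on $W$, the map
$y\mapsto(\zeta\otimes1)f(w\otimes y)$ takes each $F_{n}$ into itself, so it is
a scalar. Letting $\zeta$ range over the coordinate functionals, we see that
$f$ acts on $W\otimes F$ as $f_{0}\otimes1$ for an automorphism $f_{0}$ of $W$.
Since $f(S_{0}^{E})=S_{0}^{E'}$, we have $f_{0}(T_{j}^{E})=T_{j}^{E'}$ for all
$j$.

By Lemma \ref{frame}(a), $f_{0}$ permutes the monomials. As it preserves the
first of our five subspaces, there is a permutation $g$ of $X$ with
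$f_{0}(x,x)\in\Q(gx,gx)$. The second and third subspaces are complements of the
first, so $f_{0}$ commutes with the projections $(x,y)\mapsto(x,x)$ and
$(x,y)\mapsto(y,y)$. Hence $f_{0}(x,y)\in\Q(gx,gy)$. The fourth subspace shows
that $\pi g=h\pi$ for a permutation $h$ of $\lambda$, and the fifth shows that
$h$ takes $E$ onto $E'$. This proves (2).

Taking $p$ empty in (1), and using the absoluteness of $\eqi$, we conclude that
\begin{equation}
(\lambda,E)\eqi(\lambda,E')\quad\text{if and only if}\quad A_{E}\eqi A_{E'}.
\label{reduction}
\end{equation}

\begin{center}
\textbf{Proof of Theorem \ref{main3}}
\end{center}

For (a), let $\lambda=\mu$ and let $E$ be the usual reflexive ordering $\leq$
of $\lambda$. Choose $x_{\xi}\in X$ with $\pi x_{\xi}=\xi$, and put
$a_{\xi}=(x_{\xi},x_{\xi})\otimes e_{0}$. The map $x_{\xi}\mapsto x_{\eta}$ is
a partial isomorphism, because $U_{i}\cap W(\{x\})=0$ for all $i$ and $x$. The
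constant map with value $\eta$ takes $E$ into $E$. So by (1), in a generic
extension some endomorphism of $A_{E}$ takes $a_{\xi}$ to $a_{\eta}$. Thus all
the $a_{\xi}$ have the same height. If $a_{\xi}\eqi a_{\eta}$, then by (2) an
automorphism of the well-ordering $E$ takes $\xi$ to $\eta$, so $\xi=\eta$.

For (b), let $\delta$ be the ordinal $\omega\cdot\mu^{+}$. The number of
theories of rank $\delta$ of binary relations is less than $\kappa(\omega)$, by
inaccessibility; choose an infinite $\lambda<\kappa(\omega)$ at least as large
as this number. Among the $\lambda^{+}$ ordinals of cardinality $\lambda$, two
have the same theory of rank $\delta$. Copy their reflexive orderings to
relations $E$ and $E'$ on $\lambda$. These are not potentially isomorphic, so
neither are $A_{E}$ and $A_{E'}$, by (\ref{reduction}).

For $\beta\leq\mu^{+}$, let $\mathcal{P}_{\beta}$ be the set of finite partial
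isomorphisms $p$ of $X$ such that
\[
\langle\pi x:x\in\dom(p)\rangle\text{ in }(\lambda,E)\quad
\equiv_{\omega\cdot\beta}\quad
\langle\pi px:x\in\dom(p)\rangle\text{ in }(\lambda,E').
\]
The empty map belongs to $\mathcal{P}_{\mu^{+}}$. If $\beta'<\beta$, then by
Karp's theorem and Lemma \ref{frame}(b), any $p\in\mathcal{P}_{\beta}$ extends
to a member of $\mathcal{P}_{\beta'}$ whose domain, or whose range, contains a
prescribed finite set.

For $p\in\mathcal{P}_{\beta}$, the map $\pi x\mapsto\pi px$ is a finite order
isomorphism. It extends to a weakly increasing map
$(\lambda,E)\rightarrow(\lambda,E')$, and its inverse extends to one in the
other direction. Apply (1) to $p$ and to $p^{-1}$. We find that $\hat{p}$
restricts to a bijection of $A_{E}\cap\Omega(\dom p)$ onto
$A_{E'}\cap\Omega(\rge p)$ which preserves all pp formulas in both directions.
So these restrictions form a back-and-forth system of length $\mu^{+}$ between
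$A_{E}^{+}$ and $A_{E'}^{+}$. Every sentence of $L_{\mu\omega}$ has rank
$<\mu^{+}$, and (b) follows.

\section{Borel completeness in uncountable cardinals}

It remains to prove Theorem \ref{main4}. We recall the definitions from
\cite{LS}. Consider the structures with universe $\lambda$ in a fixed language
of cardinality $\leq\lambda$. The $\lambda$\textit{-Borel} sets of such
structures are generated, under complements and unions of $\lambda$ sets, by
the sets defined by a single atomic fact. A map is $\lambda$-Borel if preimages
of $\lambda$-Borel sets are $\lambda$-Borel. A \textit{reduction} is a map $f$
such that $M\eqi N$ if and only if $f(M)\eqi f(N)$. A class is
$\lambda$\textit{-Borel complete} if there is a $\lambda$-Borel reduction of
the binary relations on $\lambda$ to the members of the class with universe
$\lambda$. (All other languages reduce to a binary relation, by
\cite[Theorem 3.11]{LS}.)

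Suppose first that $\lambda<\kappa(\omega)$. For $v\in\Omega$, the condition
$v\in A_{E}$ is a union of at most $\lambda$ conditions, each of which involves
finitely many pairs in $E$. Fix a well-ordering of $\Omega$ of type $\lambda$.
By induction on $\xi$, the set of $E$ such that $v$ is the $\xi$th element of
$A_{E}$ is $\lambda$-Borel. So copying $A_{E}$ to $\lambda$ along this ordering
gives a $\lambda$-Borel map, and it is a reduction by (\ref{reduction}).

For the other direction we need a well-known absoluteness lemma; we include the
proof because we make no assumption on $\lambda^{<\lambda}$.

\begin{lemma}
\label{abs} Let $\lambda$ be regular and uncountable, and let $\mathbb{P}$ be a
forcing in which descending sequences of length $<\lambda$ have lower bounds.
If $a\in H(\lambda^{+})$, $\psi$ is a $\Sigma_{1}$ formula of set theory, and
some condition forces $\psi(a)$, then $\psi(a)$ is true.
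\end{lemma}

\begin{proof}
We may assume that $a\subseteq\lambda$. The condition forces that $\psi(a)$
holds in a transitive set of cardinality $\lambda$ which has $\lambda$ and $a$
as elements. Take a name for a copy of this set with universe $\lambda$,
equipped with Skolem functions, in which $a$ and the ordinals below $\lambda$
are represented by points fixed in advance. Below the given condition, choose a
descending sequence of length $\lambda$ which decides the whole atomic diagram.
This yields a structure in $V$, any countable part of which is decided by a
single condition. So the structure is well-founded and satisfies the universal
axioms obtained by Skolemizing extensionality and $\psi(a)$, and the
distinguished points have the right members. Its transitive collapse witnesses
$\psi(a)$.
\end{proof}

Now let $\lambda\geq\kappa=\kappa(\omega)$ be regular and $|R|<\kappa$, and
suppose that $f$ is a $\lambda$-Borel reduction of binary relations to
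$R$-modules. It is described by a code in $H(\lambda^{+})$, which also defines
a map $f$ in generic extensions. Let $\mathbb{P}$ be the set of partial
functions from $2\times\lambda\times\lambda$ to $2$ of cardinality $<\lambda$,
and let $G$ be generic for it.

Both $\eqi$ and its negation are $\Sigma_{1}$: one is witnessed by a
back-and-forth system and the other by a sentence. So the statement that $f$ is
\textit{not} a reduction to $R$-modules is $\Sigma_{1}$ in parameters from
$H(\lambda^{+})$. The failure of $\mu\rightarrow(\omega)_{2}^{<\omega}$ is
$\Sigma_{1}$ in $\mu$, being witnessed by a coloring together with a rank
function on the tree of its finite homogeneous sets. By Lemma \ref{abs}, it is
forced that $f$ is still a reduction and that $\kappa$ is still
$\kappa(\omega)$. In particular Theorem \ref{main2} applies in $V[G]$.

The generic filter gives pairwise distinct sets $C_{i,\xi}\subseteq\lambda$ for
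$i<2$ and $\xi<\lambda$. Define a relation $E_{i}$ on $2\times\lambda$, which
we identify with $\lambda$ by a bijection in $V$, by
\[
E_{i}=\{((0,\eta),(0,\zeta)):\eta\leq\zeta<\lambda\}\ \cup\
\{((0,\eta),(1,\xi)):\xi<\lambda,\ \eta\in C_{i,\xi}\}.
\]
The points with loops form a copy of the well-ordering $\lambda$. So in any
further extension an isomorphism from $E_{0}$ to $E_{1}$ would fix these
points, and would show that $C_{0,0}=C_{1,\xi}$ for some $\xi$. Hence $E_{0}$
and $E_{1}$ are not $\Li$-equivalent.

Let $\theta$ be a short sentence of $V[G]$. It is given by a sequence of
ordinals of length $<\kappa\leq\lambda$, and this sequence belongs to $V$. A
permutation of $2\times\lambda$ which preserves the first coordinate induces an
automorphism of $\mathbb{P}$, by permuting the sets $C_{i,\xi}$. Such an
automorphism replaces $E_{0}$ by an isomorphic relation. As $f$ is forced to be
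a reduction, the Boolean value of
\[
\text{``$f(E_{0})$ satisfies the short sentence given by this sequence''}
\]
is fixed by all these automorphisms. Any condition can be moved by one of them
so as to be compatible with any other, so this Boolean value is $0$ or $1$. The
automorphism which exchanges $C_{0,\xi}$ and $C_{1,\xi}$ for all $\xi$ shows
that the value is the same for $E_{1}$.

Thus in $V[G]$ the modules $f(E_{0})$ and $f(E_{1})$ satisfy the same short
sentences. By Theorem \ref{main2}, $f(E_{0})\eqi f(E_{1})$, which contradicts
the fact that $f$ is a reduction. Theorem \ref{main4} is proved.

\begin{thebibliography}{99}

\bibitem{ban} R. Banerjee, \textit{Infinitary positive existential normal forms
for modules}, arXiv:2608.16692.

\bibitem{bar} J. Barwise, \textit{Back and forth through infinitary logic}, in
Studies in Model Theory (M. Morley, ed.), MAA (1973), 5--34.

\bibitem{BE} J. Barwise and P. Eklof, \textit{Infinitary properties of abelian
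torsion groups}, Ann. Math. Logic \textbf{2} (1970), 25--68.

\bibitem{baur} W. Baur, \textit{Elimination of quantifiers for modules}, Israel
J. Math. \textbf{25} (1976), 64--70.

\bibitem{ES} P. C. Eklof and S. Shelah, \textit{Absolutely rigid systems and
absolutely indecomposable groups}, in Abelian Groups and Modules (Dublin,
1998), Birkh\"auser (1999), 257--268; arXiv:math/0010264.

\bibitem{gas} W. Gasch\"utz, \textit{Zu einem von B. H. und H. Neumann
gestellten Problem}, Math. Nachr. \textbf{14} (1955), 249--252.

\bibitem{GS} R. G\"obel and S. Shelah, \textit{Absolutely indecomposable
modules}, Proc. Amer. Math. Soc. \textbf{135} (2007), 1641--1649;
arXiv:0711.3011.

\bibitem{kan} A. Kanamori, \textit{The Higher Infinite}, 2nd ed., Springer
(2003).

\bibitem{kap} I. Kaplansky, \textit{Infinite Abelian Groups}, revised ed.,
University of Michigan Press (1969).

\bibitem{LS} M. C. Laskowski and S. Shelah, \textit{Borel completeness of some
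$\aleph_{0}$-stable theories}, Fund. Math. \textbf{229} (2015), 1--46;
arXiv:1211.0558.

\bibitem{LU} M. C. Laskowski and D. S. Ulrich, \textit{A proof of the Borel
completeness of torsion free abelian groups}, arXiv:2202.07452.

\bibitem{LU2} M. C. Laskowski and D. S. Ulrich, \textit{Most(?) theories have
Borel complete reducts}, arXiv:2103.09724.

\bibitem{nadel} M. Nadel, \textit{Scott heights of abelian groups}, J. Symbolic
Logic \textbf{59} (1994), 1351--1359.

\bibitem{PS} G. Paolini and S. Shelah, \textit{Torsion-free abelian groups are
Borel complete}, Ann. of Math. \textbf{199} (2024), 1177--1224.

\bibitem{Sh110} S. Shelah, \textit{Better quasi-orders for uncountable
cardinals}, Israel J. Math. \textbf{42} (1982), 177--226.

\bibitem{Sh977} S. Shelah, \textit{Modules and infinitary logics}, in Groups
and Model Theory, Contemp. Math. \textbf{576} (2012); arXiv:1011.3581; revised
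version in the author's archive, Sh:977.

\bibitem{SU} S. Shelah and D. Ulrich, \textit{Torsion-free abelian groups are
consistently $a\Delta_{2}^{1}$-complete}, arXiv:1804.08152.

\bibitem{U} D. Ulrich, \textit{Borel complexity and the Schr\"oder--Bernstein
property}, arXiv:1810.00493.

\end{thebibliography}

\end{document}
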